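\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Round Complexity of Fair Leader Election from Commitments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair leader election, $n$ players who all want to be the leader must choose one of themselves, and an honest player should win with probability about $1/n$ even if most of the others collude. With commitments, a knockout tournament achieves this in $O(\log n)$ rounds. The known lower bounds, due to Chung, Chan, Wen and Shi [CRYPTO 2021] and to Klein, Komargodski and Zhu [TCC 2024], assume that each commitment is opened immediately after it is made. They leave open whether a protocol that keeps secrets for longer can finish in a constant number of rounds. We answer this question in the model of ideal commitments and private channels: constant-round approximate fairness is possible if and only if a constant fraction of the players is honest. Our results are:
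\begin{itemize}
\item {\bf A lower bound for all protocols:} Guaranteeing a lone honest player even a $1/\mathrm{poly}(n)$ chance of winning takes $\Omega(\log n/\log\log n)$ rounds, whatever the structure of the protocol and the length of its messages. The attacking players only choose their coins and stop early. With $h$ honest players, the bound holds with $n/h$ in place of $n$.
\item {\bf A constant-round protocol:} If a $\gamma$ fraction of the players is honest, then $O(1/\gamma+\log\log(1/\eps))$ rounds give each honest player a $(1-\eps)/n$ chance. For constant $\gamma$ and $\eps$, the best previous bound was $O(\log^* n)$.
\item {\bf A tight bound for immediate openings:} With $r<\ln n$ commit-and-reveal phases, the best guarantee for a lone honest player is $\exp(-\Theta(rn^{1/r}))$. Approximate fairness thus needs $\Omega(\log n)$ phases, improving on $\Omega(\log n/\log\log n)$.
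\end{itemize}
\end{abstract}

\section{Introduction}

Leader election asks a group of mutually distrustful players to choose one of their number. It is used to run lotteries without a trusted organizer and to pick the proposer of a block in a distributed ledger. When a majority of the players may cheat, the outcome cannot be protected from all bias~\cite{Cleve}. But the players in these applications want to win, and so it is enough to ensure that cheating never hurts an honest player. Blum's protocol~\cite{Blum} does this for two players. Each commits to a bit, both open, and the XOR decides. A player who refuses to open loses. A knockout tournament of such duels gives each honest player a $1/n$ chance against any coalition, and it takes $O(\log n)$ rounds.

Chung, Chan, Wen and Shi~\cite{CCWS} began the study of whether this many rounds are needed. They obtained approximate fairness in $O(\log\log n)$ rounds when a constant fraction of the players is honest. Komargodski, Matsuo, Shi and Wu~\cite{KMSW} reduced this to $O(\log^* n)$. In the other direction, \cite{CCWS} proved that $\Omega(\log n)$ rounds are needed for perfect fairness against $n-1$ players. Klein, Komargodski and Zhu~\cite{KKZ} extended this to smaller coalitions, and proved a bound of $\Omega(\log n/\log\log n)$ for approximate fairness against very large coalitions.

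All of these lower bounds concern \emph{commit-and-reveal} protocols, in which the players commit, open at once, and repeat. This is a real restriction. It excludes the common practice of committing to a value, generating public randomness, and only then opening the value. To the best of our knowledge, no super-constant lower bound was known for general protocols built from commitments, even for perfect fairness against $n-1$ players. Nor was a constant-round protocol known for approximate fairness against, say, $90\%$ of the players. This paper resolves both questions.

\subsection{Our Contributions}

We work with broadcast, private channels and ideal commitments. Coalitions are computationally unbounded.

\paragraph{Lower Bounds} Our main result, Theorem~\ref{thm:main}, applies to every protocol in this model. It shows that $\Omega(\log n/\log\log n)$ rounds are needed to guarantee a lone honest player an inverse-polynomial chance. The tournament is therefore optimal up to a $\log\log n$ factor. We do not know whether this factor can be removed in general. For commit-and-reveal protocols we do remove it, and we find the best guarantee for each number of phases, up to a constant in the exponent (Theorem~\ref{thm:warmup}).

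\paragraph{Construction of a Constant-Round Protocol} Theorem~\ref{thm:upper} gives a protocol whose number of rounds depends only on the honest fraction $\gamma$ and the error $\eps$. It uses no oblivious transfer or general secure computation, although it does use private channels. The players hand out many seats by a shared random draw, and a short tournament among the seats follows. A coalition can cancel the draw, but only by giving up $\gamma n$ of its members. Its share of the seats varies little from draw to draw, so this loss almost always exceeds what it gains from drawing again.

Our notion of fairness is approximate maximin fairness. We do not claim the stronger sequential notion of~\cite{CCWS}. When $\gamma$ tends to zero quickly, the protocols of~\cite{CCWS,KMSW} can use fewer rounds than ours.

\subsection{Other Related Work}

In the full-information model there are no commitments, and a dishonest majority can control the election~\cite{Saks}. With an honest majority, $\log^* n+O(1)$ rounds suffice to elect an honest leader with constant probability~\cite{RZ,Feige}. Attacks in that model let players choose messages after seeing the honest ones, which is what commitments prevent. Attacks that work by stopping early go back to Cleve~\cite{Cleve}. They bias the outcome, but not necessarily in the attacker's favor.

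The counting in Claim~\ref{clm:cover}, which places a member of a set family inside a larger random set, is in the spirit of the sunflower bound of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

Our protocol has several standard ingredients: Shamir's secret sharing~\cite{Shamir}, the checking of a dealer by random challenges~\cite{CCD,RB}, and player elimination~\cite{HMP}. Cohen, Haitner, Omri and Rotem~\cite{CHOR} also use a constant honest fraction to limit the number of restarts in a protocol. Our secret pads play the role of the virtual identities in~\cite{CCWS}. The idea of outweighing the small gain from manipulating an insensitive aggregate by a fixed loss appears in mechanism design~\cite{NST,NOS}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base two. For a vector $y$, we write $y_S$ for its restriction to $S$ and $y_{-i}$ for $y$ without its $i$th entry. We use Nash's theorem that every finite game has a mixed equilibrium~\cite{Nash}, and two inequalities.

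\begin{lemma}[Finner~\cite{Finner}]\label{lem:finner}
Let $F_1,\dots,F_m$ be non-negative functions of independent random variables $(Y_j)$, where $F_l$ depends only on the variables indexed by $D_l$. Let $\beta_1,\dots,\beta_m>0$ satisfy $\sum_{l:\,j\in D_l}\beta_l\le1$ for every $j$. Then $\E\prod_l F_l^{\beta_l}\le\prod_l(\E F_l)^{\beta_l}$.
\end{lemma}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $X$ be the average of $k$ independent variables with values in $[0,1]$, and let $z>0$. Each of the events $X\ge\E X+z$ and $X\le\E X-z$ has probability at most $e^{-2kz^2}$.
\end{lemma}

We also need the folklore guarantee of the tournament, for players who may enter it more than once. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:knockout}
Let $k$ be a power of two, and let each of $k$ seats be held by some player. A knockout tournament of Blum duels among the seats takes $2\log k$ rounds. An honest player who holds $m$ seats wins it with probability at least $m/k$.
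\end{lemma}

\section{Delayed Openings}\label{sec:delayed}

In a commit-and-reveal protocol, each phase lets the coalition choose fresh values that suit the history so far. An attack can then be built backwards, one phase at a time. In a general protocol, the values opened in the last round may have been fixed in the first, before the coalition knew which values it would want.

\begin{example}[A Seeded Raffle]
Fix $q=2^{n-2}$ and sets $D_1,\dots,D_n\subseteq[n]$. First, each player $j$ commits to a random $s_j\in\mathbb{Z}_q$. Next, each player $l$ broadcasts random $x_{l,1},\dots,x_{l,n}\in\mathbb{Z}_q$. The ticket of $j$ is $s_j+\sum_{l\in D_j}x_{l,j}$, where missing values count as zero. Finally the commitments are opened, and the smallest opened ticket wins.
\end{example}

Refusing to open never helps a coalition here, so it has to act earlier. Let $i$ be the only honest player, and let $j\ne i$. If $i\notin D_j$, the coalition can choose its coins in advance so that the ticket of $j$ is zero. If $D_j=[n]$, no choice of coins does this on its own. Instead, the other $n-2$ members can prepare the values $1,2,4,\dots$, wait for the message of $i$, and let just the right subset speak. A general attack must combine the two methods, without knowing how the protocol is organized.

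\subsection{Our Approach}

The coalition cannot change its coins in the middle of a run. We therefore keep track of \emph{how likely} it is that honestly drawn coins are good for attacking. The induction hypothesis says that, from every point of the protocol with $t$ rounds left, with probability at least $2^{-K}$ the coins allow an attack on all but $K$ of the players. A tiny probability is enough, because at the start the coalition picks whichever coins it likes.

To go back one round, we look for a small set of helpers with the following property: for almost every message of the honest player, some subset of the helpers can continue alone with her and be in a position to attack. The key step shows that $O(K)$ helpers handle a constant fraction of the messages, on average over all the other players. Repeating this step multiplies $K$ by a polylogarithmic factor. The attack succeeds if $K<n$ when we reach the first round.

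\section{The Model}

\paragraph{The Protocol} There are $n$ players. Each draws private coins from a finite probability space, independently of the others. The protocol runs for at most $r$ synchronous rounds. In a round a player may broadcast, send private messages, commit to values, and open her earlier commitments. Commitments are ideal. The player gives a value to a trusted party, which announces only that a commitment was made, and which reveals the value when she asks it to. The leader is a function of the public record.

\paragraph{The Coalition} A coalition is a set of players fixed in advance. The other players are \emph{honest}. The coalition may deviate arbitrarily, and it is \emph{rushing}: in each round it sees what the honest players send to it before it acts.

\begin{definition}[Maximin Fairness]
A protocol is \emph{$(h,p)$-fair} if, for every coalition that leaves at least $h$ players honest and for every strategy of that coalition, each honest player is elected with probability at least $p$.
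\end{definition}

The best possible value is $p=1/n$. The model has no correlated setup, random oracle or oblivious transfer, and our lower bounds make no claim about protocols that use these.

\subsection{Warmup: Commit-and-Reveal Protocols}

A \emph{commit-and-reveal} protocol has $r$ phases. In a phase with public history $\tau$, each player $i$ draws a value $y_i$ from a distribution $\pi_i(\tau)$ with finite support $M_i(\tau)$, commits to it, and then opens it. The pair $(S,y_S)$ is appended to $\tau$, where $S$ is the set of players who opened. We extend the protocol arbitrarily to histories on which it is undefined.

For a complete history $\tau$, let $v_i(\tau)$ be $1$ if $i$ is elected and $0$ otherwise. For other histories, let
\[
v_i(\tau)=\min_{y_{-i}}\ \E_{y_i\sim\pi_i(\tau)}\ \min_{S\ni i}\ v_i(\tau,S,y_S).
\]
By making the minimizing choices, the coalition $[n]\setminus\{i\}$ holds the winning probability of $i$ to $v_i(\tau)$.

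\begin{claim}\label{clm:power}
If $t$ phases remain after $\tau$, then $\sum_i v_i(\tau)^\theta\le\theta^{-t}$ for every $\theta\in(0,1)$.
\end{claim}

\begin{proof}
For $t=0$ this says that there is at most one leader. For $t\ge1$, put $w_i(S,y)=v_i(\tau,S,y_S)^\theta$. For $S\ni i$, put $\lambda_i(S)=\theta^{|S|-1}(1-\theta)^{n-|S|}$. Thus $\lambda_i$ is the law of a set that contains $i$ and contains each other player independently with probability $\theta$.

Consider the game in which player $i$ picks $y_i\in M_i(\tau)$ and receives $\sum_{S\ni i}\lambda_i(S)w_i(S,y)$. By induction, the payoffs always add up to
\[
\theta^{-1}\sum_S\theta^{|S|}(1-\theta)^{n-|S|}\sum_{i\in S}w_i(S,y)\le\theta^{-t}.
\]
Let $\mu$ be a mixed Nash equilibrium, with payoffs $u_1,\dots,u_n$. Then $\sum_i u_i\le\theta^{-t}$, and it suffices to show that $v_i(\tau)\le u_i^{1/\theta}$.

Fix $i$ and $y_i$, and draw $y_{-i}$ from $\mu_{-i}$. The weights $\beta_S=\lambda_i(S)/\theta$ add up to $1/\theta$. For each $j\neq i$, the weights of the sets containing $j$ add up to $1$. Hence
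\[
\E\min_{S\ni i}w_i(S,y)^{1/\theta}
\le\E\prod_{S\ni i}w_i(S,y)^{\beta_S}
\le\prod_{S\ni i}\bigl(\E w_i(S,y)\bigr)^{\beta_S}
\le\Bigl(\sum_{S\ni i}\lambda_i(S)\E w_i(S,y)\Bigr)^{1/\theta}
\le u_i^{1/\theta}.
\]
The second step is Lemma~\ref{lem:finner}, the third is the AM--GM inequality, and the last holds because $y_i$ is not a profitable deviation from $\mu$. Now average over $y_i\sim\pi_i(\tau)$, and bound the minimum over $y_{-i}$ by the average under $\mu_{-i}$.
\end{proof}

In particular, some player has value at most $(n\theta^r)^{-1/\theta}$ at the empty history. For $\theta=e\,n^{-1/r}$ this equals $\exp(-rn^{1/r}/e)$.

For a matching protocol, split the surviving players in each phase into as few groups of size at most $g=\lceil n^{1/r}\rceil$ as possible. All pairs in a group duel in parallel. A player who wins all her duels is the survivor of the group. If there is no such player, the first member survives. An honest player survives each phase with probability at least $2^{-(g-1)}$, and one player is left after $r$ phases. This proves:

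\begin{theorem}\label{thm:warmup}
Let $1\le r<\ln n$. Every $(1,p)$-fair commit-and-reveal protocol with $r$ phases has $p\le\exp(-rn^{1/r}/e)$, and there is one with $p\ge2^{-rn^{1/r}}$. In particular, $p\ge n^{-O(1)}$ requires $\Omega(\log n)$ phases.
\end{theorem}

\section{A Generic Attack on Short Protocols}\label{sec:attack}

We now turn to arbitrary protocols. Each member of our coalition follows the protocol with coins chosen in advance, except that she may stop for good in some round.

\paragraph{Positions} The following definition records what we need to know about such runs.

\begin{definition}[Position]
A \emph{position} $\Gamma$ of depth $t$ has a set $P$ of live players, and for each $j\in P$ a finite set of coins $\Omega_j$ with a distribution $\nu_j$ of full support.
\begin{itemize}
\item If $t=0$, at most one player in $P$ is marked as the leader.
\item If $t\ge1$, each $j\in P$ has a message function $m_j$ from $\Omega_j$ onto a set $M_j$. For every non-empty $S\subseteq P$ and every $y\in\prod_{j\in S}M_j$ there is a position $\Gamma[S,y]$ of depth $t-1$. Its live players are $S$, and its distributions are $\nu_j(\,\cdot\mid m_j=y_j)$.
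\end{itemize}
\end{definition}

Let $\pi_j$ be the law of $m_j(\omega_j)$ for $\omega_j\sim\nu_j$. For $i\in P$ and coins $\omega_{-i}$ of the other live players, we define the \emph{value} $Z_i^\Gamma(\omega_{-i})\in[0,1]$. At depth $0$ it is $1$ if $i$ is the leader and $0$ otherwise. At positive depth,
\begin{equation}\label{eq:value}
Z_i^\Gamma(\omega_{-i})=\E_{y_i\sim\pi_i}\ \min_{i\in S\subseteq P}\ Z_i^{\Gamma[S,y_S]}(\omega_{S\setminus\{i\}}),
\qquad\text{where } y_j=m_j(\omega_j)\text{ for }j\ne i.
\end{equation}

\begin{claim}\label{clm:position}
Every $r$-round protocol has a position $\Gamma$ of depth $r$ with live players $[n]$ such that, for all $i$ and $\omega_{-i}$, the coalition $[n]\setminus\{i\}$ can hold the winning probability of $i$ to $Z_i^\Gamma(\omega_{-i})$.
\end{claim}

\begin{proof}
Let the \emph{message} of a player in a round be everything that the others receive from her: broadcasts, private messages, announcements of commitments, and opened values. A \emph{history} lists, for each past round, the players who had not stopped and their messages. Given the history, the next message of a player is a function of her own coins. This includes the values she opens, since she computed them from her coins and an earlier part of the history.

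Each history thus defines a position. Its live players are those who have not stopped, and $\nu_j$ is the original distribution of the coins of $j$, conditioned on producing her past messages. Let $\Gamma$ be the position of the empty history.

The coalition uses the coins $\omega_{-i}$. In each round it waits for the message of $i$, all of which it sees. It then stops its members outside a set $S$ that attains the minimum in~\eqref{eq:value}. These decisions depend on the coins of $i$ only through her messages. So, given the history, her coins have the distribution $\nu_i$ of the current position. The claim follows by induction on the depth.
\end{proof}

\paragraph{The Induction Hypothesis} Fix $n\ge2$ and an integer $L$ with $1\le L\le n$, and put $\delta=2^{-L}$. For integers $t\ge0$ and $K\ge1$, let $\mathcal{P}(t,K)$ be the following statement:
\begin{quote}
In every position $\Gamma$ of depth $t$ with at most $n$ live players, with probability at least $2^{-K}$ over independent coins $\omega_j\sim\nu_j$, at most $K$ live players $i$ have $Z_i^\Gamma(\omega_{-i})>t\delta$.
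\end{quote}
There is at most one leader, so $\mathcal{P}(0,1)$ holds.

\subsection{The Attack}

Assume $\mathcal{P}(t,K)$, and fix a position $\Gamma$ of depth $t+1$ whose live set $P$ has at most $n$ players.

Given $S\subseteq P$ and coins $\omega_S$ with messages $y_S$, say that $i\in S$ is \emph{beaten in $S$} if
\[
Z_i^{\Gamma[S,y_S]}(\omega_{S\setminus\{i\}})\le t\delta .
\]
This depends on $\omega_i$ only through the message $y_i$. Given $A\subseteq P\setminus\{i\}$ and coins $\omega_A$, say that $(A,\omega_A)$ \emph{answers} the message $y_i\in M_i$ if, with this message, $i$ is beaten in some $S$ with $i\in S\subseteq A\cup\{i\}$. A message that is answered stays answered when $A$ is enlarged.

We first show that few helpers answer many messages. To be able to repeat the step, we allow the messages to be restricted to arbitrary subsets.

\begin{claim}\label{clm:cover}
Let $Q\subseteq P$ have $N\ge128K$ members. For $j\in Q$, let $U_j\subseteq M_j$ be non-empty, and let $\mu_j=\nu_j(\,\cdot\mid m_j\in U_j)$. For $A\subseteq Q$ and $i\in Q\setminus A$, put
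\[
\phi_i(A,\omega_A)=\Pr_{\omega_i\sim\mu_i}\bigl[(A,\omega_A)\text{ answers }m_i(\omega_i)\bigr],
\qquad
\Phi(A,\omega_A)=\sum_{i\in Q\setminus A}\phi_i(A,\omega_A).
\]
Then there is a set $A\subseteq Q$ of size $64K-1$ such that
\[
\Pr_{\omega_A\sim\mu_A}\bigl[\Phi(A,\omega_A)\ge N/512\bigr]\ge2^{-K-9}.
\]
\end{claim}

\begin{proof}
Put $s=4K$ and $a=64K$. Draw $\omega_j\sim\mu_j$ independently for $j\in Q$. Call an $s$-set $S\subseteq Q$ an \emph{edge} if at least $3K$ of its members are beaten in $S$. This depends only on $\omega_S$. Conditioned on the messages $y_S$, the coins $\omega_S$ have exactly the distribution of the position $\Gamma[S,y_S]$. So by $\mathcal{P}(t,K)$, each $s$-set is an edge with probability at least $2^{-K}$. Let $x\ge2^{-K}$ be the average of these probabilities over all $s$-subsets of $Q$.

For $W\subseteq Q$, let $e(W)$ be the number of edges inside $W$. Call $i\in W$ \emph{heavy in $W$} if it belongs to more than $e(W)/2$ of them. Let $T$ be the number of triples $(W,S,i)$ in which $|W|=a$, the set $S\subseteq W$ is an edge, and $i\in S$ is beaten in $S$ but not heavy in $W$. We estimate $\E T$ in two ways. Write
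\[
\Lambda=\binom Na\binom as,\qquad \Lambda'=\binom N{a-1}\binom{a-1}s,\qquad\text{so that}\qquad
\frac{\Lambda}{\Lambda'}=\frac{N-a+1}{a-s}\ge\frac{N}{120K}.
\]

\paragraph{Counting by edges} There are $\Lambda$ pairs $(W,S)$ with $S\subseteq W$, $|S|=s$ and $|W|=a$. In expectation, $S$ is an edge in $x\Lambda$ of them. For every $\omega$ and $W$, the degrees in $W$ add up to $s\,e(W)$, so at most $2s=a/8$ members of $W$ are heavy. By a union bound, the fraction of $s$-subsets of $W$ with at least $2K$ heavy members is at most
\[
\binom{4K}{2K}8^{-2K}\le2^{-2K}\le x/2.
\]
So in expectation there are at least $x\Lambda/2$ pairs in which $S$ is an edge with fewer than $2K$ heavy members. Each such pair gives at least $K$ triples. Therefore
\begin{equation}\label{eq:lower}
\E T\ge Kx\Lambda/2\ge x\Lambda'N/240.
\end{equation}

\paragraph{Counting by helpers} Group the triples by $i$ and $A=W\setminus\{i\}$. If the group of $(A,i)$ is non-empty, then $(A,\omega_A)$ answers $m_i(\omega_i)$. Moreover $i$ is not heavy in $W$, so $W$ has at most as many edges containing $i$ as edges avoiding $i$. The group thus has at most $e(A)$ triples. Now $e(A)$ is a function of $\omega_A$, and $\omega_i$ is independent of $\omega_A$. Hence
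\begin{equation}\label{eq:upper}
\E T\le\sum_{|A|=a-1}\E\bigl[e(A)\,\Phi(A,\omega_A)\bigr].
\end{equation}

Let $p$ be the largest value of $\Pr[\Phi(A,\omega_A)\ge N/512]$ over sets $A$ of size $a-1$. We have $\sum_A\E e(A)=x\Lambda'$, so the outcomes with $\Phi<N/512$ contribute at most $x\Lambda'N/512$ to~\eqref{eq:upper}. Since $e(A)\le\binom{a-1}s$ and $\Phi\le N$, the other outcomes contribute at most $p\Lambda'N$. Comparing with~\eqref{eq:lower} gives
\[
p\ge x\left(\frac1{240}-\frac1{512}\right)\ge\frac{x}{512}\ge2^{-K-9}. \qedhere
\]
\end{proof}

Next we recruit helpers until almost all messages are answered. Put
\[
J=\bigl\lceil512(L+1)\ln\bigl((L+1)n\bigr)\bigr\rceil .
\]

\begin{claim}\label{clm:step}
$\mathcal{P}(t,K)$ implies $\mathcal{P}(t+1,\,74LJK)$.
\end{claim}

\begin{proof}
Draw the coins $\omega_j\sim\nu_j$ of $\Gamma$. We expose them a few at a time. Let $H$ be the set of players whose coins have been exposed. Initially $H$ is empty. For $i\in P\setminus H$, let $U_i\subseteq M_i$ be the set of messages that $(H,\omega_H)$ does not answer, and let $u_i=\pi_i(U_i)$. Put
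\[
Q=\{i\in P\setminus H:\ u_i>\delta\}.
\]
If $|Q|<128K$, the process \emph{finishes}. Otherwise it takes a step. It applies Claim~\ref{clm:cover} to $Q$ and the sets $U_j$, obtains a set $A$, exposes $\omega_A$, and adds $A$ to $H$. The step \emph{succeeds} if $\Phi(A,\omega_A)\ge|Q|/512$. If it does not succeed, the process is abandoned.

\paragraph{The probability of a step} The set $A$ is determined by the coins exposed earlier, and the coins of its members have not been exposed. So, given the past, $\omega_A$ has law $\nu_A$. For $j\in A$ we have $\nu_j\ge u_j\mu_j\ge\delta\mu_j$ pointwise. The step therefore succeeds with probability at least
\[
\delta^{64K}\,2^{-K-9}\ge2^{-74LK}.
\]

\paragraph{The number of steps} Consider the potential
\[
\Psi=\sum_{i\in Q}\bigl(1+\log(u_i/\delta)\bigr),\qquad\text{for which}\qquad |Q|\le\Psi\le(L+1)|Q|.
\]
No player ever joins $Q$. In a step, each $i\in Q\setminus A$ has $u_i$ multiplied by at most $1-\phi_i$, where $\phi_i=\phi_i(A,\omega_A)$. If $i$ stays in $Q$, her term drops by at least $-\log(1-\phi_i)\ge\phi_i$. If she leaves $Q$, it drops by at least $1\ge\phi_i$. A successful step thus lowers $\Psi$ by at least
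\[
\frac{|Q|}{512}\ge\frac{\Psi}{512(L+1)}.
\]
Initially $\Psi\le(L+1)n$, so after $J$ successful steps we would have $|Q|\le\Psi\le1$. It follows that with probability at least $2^{-74LJK}$, the process finishes within $J$ steps.

\paragraph{The values at the end} Suppose that it does, and let $i\in P\setminus(H\cup Q)$. With probability at least $1-\delta$ over $y_i\sim\pi_i$, the message $y_i$ is answered by $(H,\omega_H)$. In that case the minimum in~\eqref{eq:value} is at most $t\delta$. Hence $Z_i^\Gamma(\omega_{-i})\le(t+1)\delta$, whatever the unexposed coins are. The number of remaining players is
\[
|H|+|Q|\le64KJ+128K\le74LJK. \qedhere
\]
\end{proof}

Starting from $\mathcal{P}(0,1)$, we obtain $\mathcal{P}(r,(74LJ)^r)$. Since $L\le n$, there is an absolute constant $C\geq 1$ with $74LJ\le CL^2\log n$. Apply this to the position of Claim~\ref{clm:position}. If $n>(CL^2\log n)^r$, a condition which itself forces $L\le n$, then with positive probability some player has value at most $r\delta$. Fixing such coins and such a player, we arrive at our main result.

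\begin{theorem}\label{thm:main}
There is a constant $C$ for which the following holds. Let $n\ge2$ and $r,L\ge1$ be integers with $n>(CL^2\log n)^r$. In every $r$-round protocol for $n$ players there is a player $i$ whom the other players can hold to a winning probability of at most $r2^{-L}$. To do so, they need only choose their coins in advance and stop early.
\end{theorem}

For constant $r$, the guarantee of a lone honest player is therefore at most $2^{-\Omega(n^{1/(2r)}/\sqrt{\log n})}$. Taking $L=\lceil(b+1)\log n\rceil$ for a constant $b\ge1$ shows that every $(1,n^{-b})$-fair protocol has
\[
r\ge\left(\frac13-o(1)\right)\frac{\log n}{\log\log n}.
\]
The proof is unchanged if players may also give ideal zero-knowledge proofs about their committed values, because the verdict on such a proof is again a function of the prover's coins and the history.

\subsection{Several Honest Players}

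\begin{corollary}\label{cor:blocks}
Fix $b\ge1$, and let $N=\lfloor n/h\rfloor$. Suppose that an $r$-round protocol elects an honest player with probability at least $N^{-b}$ whenever at least $h$ players are honest. Then $r\ge(\frac13-o(1))\log N/\log\log N$ as $N\to\infty$. In particular, this bound holds for every $(h,\frac1{2n})$-fair protocol.
\end{corollary}

\begin{proof}
Split the players into $N$ blocks of size at least $h$. Treat each block as one player, who runs all its members internally and who wins if one of them is elected. This is a $(1,N^{-b})$-fair protocol for $N$ players, so Theorem~\ref{thm:main} applies. In an $(h,\frac1{2n})$-fair protocol, the honest players together win with probability at least $h/(2n)\ge1/(4N)$, which is at least $N^{-2}$ for $N\ge4$.
\end{proof}

The hypothesis concerns only the total chance of the honest players. So the bound also covers notions of fairness that merely limit the coalition's own chance of winning.

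\section{A Constant-Round Protocol}\label{sec:protocol}

Suppose now that at least $h$ players are honest. Put $\gamma=h/n$ and let $0<\eps\le1/4$. Let $k$ and $q$ be the least powers of two with
\[
k\ge\frac{8}{\gamma^4}\ln\frac{3}{\eps\gamma^2},\qquad q\ge\frac{4n}{\eps\gamma}.
\]
There will be $k$ seats, and tickets will lie in $\mathbb{Z}_q=\{0,\dots,q-1\}$. Let $\F$ be the field with $q^{nk}$ elements. Fix distinct non-zero points $\alpha_1,\dots,\alpha_n\in\F$, and a bijection that reads each $\rho\in\F$ as an array $(\rho_{i,v})\in\mathbb{Z}_q^{n\times k}$.

\subsection{The Construction}

The protocol keeps a set $P$ of active players, initially $[n]$. It makes attempts to draw a shared random value. In each attempt, $d=|P|-h$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf An attempt} (seven rounds; the indices $i,j,l$ range over $P$).
\begin{enumerate}
\item Each $i$ commits to fresh uniform \emph{pads} $s_{i,1},\dots,s_{i,k}\in\mathbb{Z}_q$. Each $j$, acting as a dealer, picks uniform polynomials $f_j$ and $(g_{j,l})_l$ over $\F$ of degree at most $d$. For each $i$, she commits to the \emph{share} $(f_j(\alpha_i),(g_{j,l}(\alpha_i))_l)$ and sends it privately to $i$.
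\item Each $i$ commits to each share she received, using zeros if it is missing.
\item Each $l$ broadcasts a uniform challenge $c_l\in\F$. A missing challenge counts as zero.
\item Each $j$ broadcasts the polynomials $e_{j,l}=g_{j,l}+c_lf_j$. A share $(x,(x_l)_l)$ from $j$ to $i$ is \emph{valid} if $x_l+c_lx=e_{j,l}(\alpha_i)$ for all $l$.
\item Each $i$ publicly complains about each invalid share she received.
\item Each dealer opens her commitments to the shares complained about. She is \emph{qualified} if she broadcast polynomials of degree at most $d$ and opens all these shares to valid values.
\item Each $i$ opens her commitments to the shares from qualified dealers about which she did not complain. She \emph{defaults} if any of these openings is missing or invalid.
\end{enumerate}
If at least $h$ players default, remove them from $P$ and start a new attempt. Otherwise each qualified dealer has at least $d+1$ valid public shares. Interpolate a polynomial of degree at most $d$ through the first coordinates of the first $d+1$ of them. Let $\rho$ be the sum of the constant terms of these polynomials.

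\medskip
{\bf The election.} The active players open their pads from the last attempt. The ticket of $i$ for seat $v$ is $s_{i,v}+\rho_{i,v}\in\mathbb{Z}_q$. Each seat goes to the smallest opened ticket, with ties broken by index. The leader is the winner of a knockout tournament among the $k$ seats.
\end{minipage}}
\end{center}

An honest player is always qualified and never defaults. So $P$ always contains all the honest players, at most $d$ of its members are in the coalition, and there are at most $1/\gamma$ attempts.

Each attempt fixes a random value before the coalition decides whether to reveal it. The next claim makes this precise. It follows from standard arguments about verifiable secret sharing, which we give in Appendix~\ref{app}.

\begin{claim}\label{clm:draw}
Condition on everything that happens before an attempt. One can define a value $\rho^*\in\F$ and a \emph{failure} event, both determined by the end of round 6 and not depending on the honest pads, such that:
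\begin{enumerate}
\item Given the coalition's view at the end of round 6, $\rho^*$ is uniform.
\item Failure has probability at most $n4^n/|\F|$.
\item If there is no failure and the attempt is the last one, then $\rho=\rho^*$.
\end{enumerate}
\end{claim}

It remains to show that cancelling an attempt almost never pays.

\begin{claim}\label{clm:fair}
Each honest player is elected with probability at least $(1-\eps)/n$.
\end{claim}

\begin{proof}
Fix an honest player $i$. Let $m\ge h$ be the number of honest players, and put $\eta=m/n\ge\gamma$.

Consider an attempt $a$ that takes place, with $N$ active players. Compute the tickets of the active coalition members from $\rho^*$ and their committed pads, using zero for a missing pad. For a seat $v$, let $X_{a,v}$ be $m$ times the probability that $i$ has the strictly smallest ticket among all active players, when these coalition tickets are fixed and the honest tickets are independent and uniform. By symmetry among the honest players, $X_{a,v}\in[0,1]$. Let $X_a$ be the average of $X_{a,v}$ over the seats.

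By Claim~\ref{clm:draw}, the coalition's tickets are independent and uniform, given everything before the attempt. So $X_{a,1},\dots,X_{a,k}$ are independent. Their common mean is $\frac mq\sum_{z=0}^{q-1}(z/q)^{N-1}$, which lies between $m/N-m/q$ and $m/N$. Note that $m/q\le\eta\eps\gamma/4$. Put $\tau=\eta(1+\gamma/2)$.

\paragraph{The first attempt} Here $N=n$, so the mean lies between $\eta(1-\eps/4)$ and $\eta$. It is therefore at most $\tau-\gamma^2/4$. By Lemma~\ref{lem:hoeffding},
\[
\Pr[X_1>\tau]\le e^{-k\gamma^4/8}\le\eps\gamma^2/3.
\]

\paragraph{Later attempts} Here $N\le n-h$, so $m/N\ge\eta(1+\gamma)$. The mean is at least $\eta(1+3\gamma/4)\ge\tau+\gamma^2/4$. So, given that attempt $a\ge2$ takes place, $X_a<\tau$ with probability at most $\eps\gamma^2/3$.

\medskip
Let $X$ be the value of $X_a$ in the last attempt. There are at most $1/\gamma$ attempts, so $X\ge X_1$ except with probability $\eps\gamma/3$. Hence
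\[
\E X\ge\eta(1-\eps/4)-\eps\gamma/3.
\]
Also $|\F|\ge q^{n+2}\ge3n4^n/(\eps\gamma^2)$, so the probability of a failure in any attempt is at most $\eps\gamma/3$.

The honest pads affect nothing until they are opened. Given the run up to that point, the honest tickets are therefore independent and uniform. A coalition member who does not open her pads can only add to the seats of $i$. So if there is no failure, the conditional expectation of the number of seats of $i$ is at least $kX/m$. By Lemma~\ref{lem:knockout}, and because $\gamma\le\eta$,
\[
\Pr[i\text{ is elected}]\ge\frac{\E X-\eps\gamma/3}{m}\ge\frac{\eta(1-\eps)}{m}=\frac{1-\eps}{n}. \qedhere
\]
\end{proof}

The protocol takes at most $7/\gamma+1+2\log k$ rounds. Substituting the value of $k$ gives:

\begin{theorem}\label{thm:upper}
For all $1\le h\le n$ and $0<\eps\le1/4$, there is an $(h,\frac{1-\eps}{n})$-fair protocol with $O(n/h+\log\log(1/\eps))$ rounds. Its communication is polynomial in $n$ and $\log(1/\eps)$.
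\end{theorem}

Together with Corollary~\ref{cor:blocks}, this determines when a constant number of rounds is enough.

\begin{corollary}
Let $h=h(n)$, and fix $0<\eps\le1/4$. There are $(h,\frac{1-\eps}n)$-fair protocols with $O(1)$ rounds if and only if $h=\Omega(n)$.
\end{corollary}

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:knockout}}

\begin{proof}
Each level of the tournament takes one round to commit and one to open. A player who meets herself advances. If neither player in a duel opens, the left one advances. An honest player wins each duel against another player with conditional probability at least $1/2$, since her bit is fresh and is hidden when her opponent commits.

We use induction on $k$. The case $k=1$ is clear. Suppose that she holds $m_1$ seats in the left half and $m_2$ in the right half. If she wins both halves, she wins the tournament. If she wins exactly one, she wins the tournament with probability at least $1/2$. Her chance is thus at least half the expected number of halves she wins, which is at least $\frac12\left(\frac{m_1}{k/2}+\frac{m_2}{k/2}\right)=m/k$.
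\end{proof}

\subsection{Proof of Claim~\ref{clm:draw}}

\begin{proof}
For a qualified dealer $j$, the \emph{effective share} from $j$ to $i$ is the one committed by $j$ if $i$ complained. Otherwise it is the one committed by $i$, if there is one. Only effective shares are used in the interpolation.

For an honest dealer, put $z_j=f_j(0)$. For a qualified dealer in the coalition, let $z_j$ be the constant term interpolated from her first $d+1$ valid effective shares, or $0$ if there are fewer. Let $\rho^*$ be the sum of $z_j$ over the qualified dealers.

Say that \emph{failure} occurs if one of the following holds.
\begin{itemize}
\item For some qualified dealer, the first coordinates of her valid effective shares do not lie on a polynomial of degree at most $d$.
\item For some honest dealer $j$, a valid effective share to some $i$ has a first coordinate other than $f_j(\alpha_i)$.
\end{itemize}
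Part 3 follows at once from these definitions.

For Part 2, fix an honest player $l$. Her challenge $c_l$ is uniform and is drawn after all shares have been committed. Fix a dealer $j$. For each $i$, select the commitment of $j$, the commitment of $i$, or neither. There are at most $3^n$ selections. If the selected values $x$ do not lie on a polynomial of degree at most $d$, then the values $x_l+c_lx$ do so for at most one $c_l$, as one sees by subtracting two solutions. If $j$ is honest, a committed share with $x\ne f_j(\alpha_i)$ satisfies $x_l+c_lx=g_{j,l}(\alpha_i)+c_lf_j(\alpha_i)$ for exactly one $c_l$. So failure has probability at most $n(3^n+n)/|\F|\le n4^n/|\F|$.

For Part 1, fix an honest dealer $j$ and all randomness other than her polynomials. Let $w(Y)=\prod_i(1-Y/\alpha_i)$, where $i$ ranges over the active members of the coalition. Then $w$ has degree at most $d$, and $w(0)=1$. For $\Delta\in\F$, consider the substitution
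\[
f_j\mapsto f_j+\Delta w,\qquad g_{j,l}\mapsto g_{j,l}-c_l\Delta w\quad(l\in P).
\]
It preserves the coalition's shares, hence the challenges, and hence the polynomials $e_{j,l}$. It is a bijection on the choices of $j$, with inverse given by $-\Delta$. Honest players never complain about $j$, so in round 6 she opens only shares that the coalition already has. Thus the coalition's view through round 6 is unchanged. That view determines which dealers in the coalition are qualified, and their terms in $\rho^*$. The substitution therefore adds exactly $\Delta$ to $\rho^*$. So, given the view, all values of $\rho^*$ are equally likely.
\end{proof}

\end{document}
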